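\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\bs}{\boldsymbol}
\newcommand{\wh}{\widehat}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[The unitarity range of the overlap transform]{The unitarity range of the multivariate Ruijsenaars overlap transform}
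\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Groenevelt and Ledoux proved that nested products of Ruijsenaars' hypergeometric functions define unitary transforms in $N$ variables when their $2N$ parameters lie in a certain bounded imaginary domain. We determine the exact range among all real or imaginary parameters. The transform is unitary for all real boundary values if and only if each parameter is real, lies in $i(-w,w)$, or belongs to an explicit infinite discrete set; here $w$ is the mean of the two periods. We also prove a Plancherel formula for the multivariate joint eigenfunctions that allows imaginary boundary values. It has explicit continuous, mixed and discrete terms. Both results hold for positive and for complex conjugate periods.
\end{abstract}

\maketitle

\section{Introduction}

The relativistic hypergeometric function of Ruijsenaars \cite{R1,R2} depends on two periods $w_1,w_2$, four couplings and two variables, and it solves difference equations of Askey--Wilson type in each variable. For positive periods and real couplings in a polytope, Ruijsenaars \cite{R3} showed that it is the kernel of an isometry whose range is complemented by finitely many bound states. For imaginary couplings it is, up to normalization, the unitary Racah--Wigner coefficient of Ponsot and Teschner \cite{PT}. Isometry does not hold for all couplings: violations of finite rank were found in special cases in \cite{R4}.

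Groenevelt and Ledoux \cite{GL} write this function as an overlap coefficient $\psi^{\lambda,u}_{\rho,\sigma}(x,y)$ and study the nested products
\begin{equation}\label{eq:nested}
\bs\psi(\bs x,\bs y)=\prod_{j=1}^N\psi^{\lambda_j,u_j}_{x_{j-1},y_{j+1}}(x_j,y_j),
\qquad x_0=\rho,\quad y_{N+1}=\sigma .
\end{equation}
For equal $u_j$ these are joint eigenfunctions of four systems of difference operators. Put $w=(w_1+w_2)/2$ and $w_0=\min(\re w_1,\re w_2)$. The transform theorem of \cite{GL} says that a normalization of \eqref{eq:nested} is the kernel of a unitary operator $\mathscr F$ if $\rho,\sigma\in\R$ and
\[
\lambda_j,u_j\in i(w_0-w,w),\qquad \im(\lambda_j+u_j)>w_0-w\qquad(1\le j\le N).
\]

The first result of this paper replaces this sufficient condition by a necessary and sufficient one. Let
\[
\Lambda=\R\cup i(-w,w),\qquad d_{k,l}=\tfrac i2(kw_1+lw_2).
\]
Let $\Lambda^\sharp$ consist of the points of $\R\cup i\R$ that can be moved into $\Lambda$ by finitely many, possibly zero, steps $\pm d_{k,l}\mapsto d_{k,-l}$ with integers $k,l\ge1$. For $\lambda_j,u_j\in\R\cup i\R$ we prove (Theorem~\ref{thm:range})
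\[
\mathscr F\text{ is unitary for all }\rho,\sigma\in\R
\quad\Longleftrightarrow\quad
\lambda_1,\dots,\lambda_N,u_1,\dots,u_N\in\Lambda^\sharp .
\]
The natural guess $\Lambda$ is therefore too small: there is also an infinite discrete series. For example,
\begin{equation}\label{eq:sharp}
\Lambda^\sharp=
\begin{cases}
\Lambda\cup\{\pm d_{k,l}:k,l\ge1,\ |kw_1-lw_2|<2w\},& w_1,w_2>0,\ w_1/w_2\notin\Q,\\
\Lambda\cup iw\Z,& w_2=\overline{w_1}\notin\R .
\end{cases}
\end{equation}
If a parameter lies outside $\Lambda^\sharp$, then $\mathscr F$ is not even a contraction, except possibly for $(\rho,\sigma)$ on explicit lines. So unitarity cannot be restored by adding positive point masses. For positive periods and $N\ge2$ no pair $(\rho,\sigma)$ is excluded. For positive periods, $N=1$ and imaginary $\lambda,u$, the excluded lines are $\rho=\pm\sigma$, and we settle these as well (Proposition~\ref{prop:diagonal}). We do not classify the excluded lines in the remaining cases.

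The second result concerns the joint eigenfunctions, so $u_j=u$, and allows all $N+3$ parameters $\rho,\lambda_1,\dots,\lambda_N,u,\sigma$ to vary in $\Lambda$. Strings of bound states then form at both ends of the chain. Theorem~\ref{thm:bound} gives the full Plancherel formula, apart from countably many hyperplanes in the cube $(i(-w,w))^{N+3}$. The measure is explicit and is positive away from finitely many atoms. It is positive everywhere if one parameter is real and nonzero, or if a Seiberg-type inequality holds.

Both results follow from a one-variable Plancherel theorem for an inner product with finitely many negative directions (Theorem~\ref{thm:one}). We prove it by computing the transform of a total family of gamma products, and we do not use the transform theorems of \cite{R3,GL}. Several ingredients have earlier sources. The iteration of one-variable transforms is taken from \cite{GL}. Explicit families and beta integrals are combined with Plancherel formulas in Neretin's work \cite{Ne}. The auxiliary transform of Lemma~\ref{lem:K} is Kashaev's \cite{Ka,TF}. Our weights are modeled on the inner product of Virasoro conformal blocks \cite{Eb}, and the bound state values are known as poles of the fusion kernel \cite{CGMP}. The step $d_{k,l}\mapsto d_{k,-l}$ is familiar as the passage from a degenerate Virasoro weight to that of its null vector; see \cite{Za}.

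Section~\ref{sec:overlap} prepares the kernel and Section~\ref{sec:one} treats one variable. The two main theorems are proved in Sections~\ref{sec:range} and~\ref{sec:bound}. Standard facts on the hyperbolic gamma function are listed in the appendix.

\subsection{Notation}
Either $0<w_1\le w_2$ (the \emph{positive case}), or $w_2=\overline{w_1}\notin\R$ and $\re w_1>0$ (the \emph{conjugate case}). We put $\alpha=2\pi/(w_1w_2)$, $\tau=\im w_1$, $\X=\R\cup i\R$ and
\[
\Omega=iw_1\Z_{\ge0}+iw_2\Z_{\ge0},\qquad Z=iw+\Omega,\qquad L=iw_1\Z+iw_2\Z .
\]
Signs $\pm$ inside a function stand for the product over all independent choices. Inside a set they stand for the union. With the functions $G$ and $E$ of the appendix, let
\[
S(z)=G(z-iw),\qquad \mu(x)=\frac{G(iw\pm2x)}{w_1w_2},\qquad C(a,b,c)=\frac1{E(\pm a\pm b\pm c)} .
\]
For $a,b\in\X$ and $x\in\R$ we have $C(a,b,x)=|E(x\pm a\pm b)|^{-2}$. We abbreviate $L^2((0,\infty),m(x)\dd x)$ to $L^2(m)$.

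\section{Overlap coefficients}\label{sec:overlap}

\subsection{An entire normalization}
Let $\theta=(\rho,\lambda,u,\sigma)\in\C^4$, and put
\[
\kappa=\lambda+u,\qquad A=\im\kappa .
\]
A hat on an object means that $\lambda$ and $u$ are interchanged. After a shift of the integration variable, the overlap coefficient of \cite{GL} is
\begin{equation}\label{eq:psi}
\psi^{\lambda,u}_{\rho,\sigma}(x,y)=\int\frac{S(z+\kappa\pm x)\,S(z\pm y)}{G(z+u\pm\rho)\,G(z+\lambda\pm\sigma)}\dd z .
\end{equation}
The contour runs from $-\infty$ to $\infty$, above the poles of the numerator and below the zeros of the denominator. Define
\begin{gather*}
e_+(x)=E(\lambda\pm\rho\pm x)E(u\pm\sigma\pm x),\qquad
e_-(x)=E(-\lambda\pm\rho\pm x)E(-u\pm\sigma\pm x),\\
\Phi^{\lambda,u}_{\rho,\sigma}(x,y)=e_-(x)\,\wh e_+(y)\,\psi^{\lambda,u}_{\rho,\sigma}(x,y),\qquad
m(x)=\mu(x)C(\rho,\lambda,x)C(u,\sigma,x).
\end{gather*}
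Thus $m=\mu/(e_-e_+)$. The weights attached to $\psi$ in \cite{GL} are
\begin{equation}\label{eq:W}
\begin{aligned}
W(x)&=e_-(x)^2m(x)=\frac{\mu(x)}{G(\lambda\pm\rho\pm x)G(u\pm\sigma\pm x)},\\
W^\vee(y)&=\wh e_+(y)^2\wh m(y)=\frac{\mu(y)}{G(-u\pm\rho\pm y)G(-\lambda\pm\sigma\pm y)} .
\end{aligned}
\end{equation}
At $+\infty$ we have $|W(x)|\asymp e^{2\alpha(w-A)x}$ and $|W^\vee(y)|\asymp e^{2\alpha(w+A)y}$.

\begin{proposition}[Ruijsenaars \cite{R1,R2}]\label{prop:sym}
The function $\Phi$ is entire on $\C^6$ and even in each argument. Conjugating all arguments conjugates its value. Moreover,
\[
\Phi^{\lambda,u}_{\rho,\sigma}(x,y)=\Phi^{\rho,\sigma}_{\lambda,u}(x,y)
=\Phi^{u,\lambda}_{\rho,\sigma}(y,x)=\Phi^{\lambda,u}_{\sigma,\rho}(y,x).
\]
\end{proposition}

\begin{proof}
Put $i\gamma=(\rho+\lambda,\rho-\lambda,\sigma-u,-\sigma-u)$ and $i\gamma'=(\rho-u,\rho+u,\lambda+\sigma,\lambda-\sigma)$. The relations in \cite[\S4.2]{GL} between $\psi$ and Ruijsenaars' functions $R_{\rm ren}$ and $\mathcal E$ read
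\[
\frac{\Phi}{\sqrt{w_1w_2}}=R_{\rm ren}\prod_{j=0}^3E(i\gamma_j\pm x)E(i\gamma'_j\pm y)
=\frac{\mathcal E}{\chi}\,\frac{\prod_{j=0}^3E(x\pm i\gamma_j)E(y\pm i\gamma'_j)}{G(2x+iw)G(2y+iw)},
\]
where $\chi$ depends on $\gamma$ only through $\sum\gamma_j^2$. The middle expression is entire by \cite[Thm.~2.2]{R1}. By \cite[Thm.~1.1]{R2} and analytic continuation, $\mathcal E$ is invariant under permutations and even sign changes of $\gamma$. These preserve $\{\pm\gamma_j\}$ and $\{\pm\gamma_j'\}$, so they preserve $\Phi$. This gives evenness in the parameters and the first identity. The other identities now follow from the substitution $z\mapsto z-\kappa$ in \eqref{eq:psi} and from $\psi^{\lambda,u}_{\rho,\sigma}=\psi^{u,\lambda}_{\sigma,\rho}$. Conjugation is handled by $z\mapsto-\bar z$ and evenness.
\end{proof}

\subsection{Growth of the kernel}

\begin{lemma}\label{lem:growth}
Let $A\ge0$ and $\delta>0$.
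\begin{enumerate}
\item[(i)] For large $x>0$ we have $|\Phi(x,y)|\,|m(x)|^{1/2}\lesssim e^{\alpha\delta x}$, locally uniformly in $\theta$ and in $y$ with $|\im y|<\delta$.
\item[(ii)] For large $x,y>0$ we have $|\Phi(x,y)|\,|m(x)\wh m(y)|^{1/2}\lesssim e^{\alpha(A/2+\delta)(x+y)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Decreasing $\delta$ slightly, we may assume that the denominator in \eqref{eq:psi} has no zero on $\R+i\delta$. Replace the contour by this line, together with small circles around the finitely many zeros below it. By \eqref{eq:Gasym}, the integrand at $z=t+i\delta$ is bounded by a constant times
\begin{equation}\label{eq:integrand}
\exp\alpha\bigl((\delta+A-w)\max(|t|,x)+(\delta-w)\max(|t|,|y|)-(2\delta+A)|t|\bigr).
\end{equation}
Since $(\delta+A-w)_++(\delta-w)_+<2\delta+A$, the line contributes
\[
O\bigl(e^{\alpha(\delta+A-w)x+\alpha(\delta-w)|y|}\bigr).
\]
The circles satisfy the same bound, provided that the discs they enclose stay away from the poles of the numerator.

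For (i), fix $(\theta_0,y_0)$, and let $y$ range over a small circle around $y_0$ on which $\wh e_+\ne0$. The proviso then holds for small discs, large $x$ and $\theta$ near $\theta_0$. By \eqref{eq:W} this proves the estimate on the circle, and the maximum principle gives it inside.

For (ii), the proviso holds when $x$ and $y$ are large, and we obtain the bound $e^{\alpha\delta x+\alpha(A+\delta)y}$. Since $\Phi(x,y)=\wh\Phi(y,x)$, the bound also holds with $x,y$ interchanged. Take the geometric mean.
\end{proof}

\subsection{Degenerate parameters}
Call $v\in\X$ \emph{degenerate} if $v=\pm d_{k,l}$ with $k,l\ge1$, and then call $d_{k,-l}$ a \emph{reduction} of $v$. In the conjugate case this forces $k=l$, so $v=\pm ikw$ and $d_{k,-k}=-k\tau$. In both cases the reduction lies in $\X$, and it lowers $|\im v|$ by at least $w_0$. Hence every chain of reductions is finite. For irrational positive $w_1/w_2$ a reduction is never degenerate. These observations give \eqref{eq:sharp}. We also note that
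\begin{equation}\label{eq:noreal}
|\im v|\notin\im Z\qquad\text{for nondegenerate }v\in\X .
\end{equation}

For $\lambda,u\in\X$ and real $\rho,\sigma,x,y$, put
\[
Q^{\lambda,u}_{\rho,\sigma}(x,y)=\Phi^{\lambda,u}_{\rho,\sigma}(x,y)\sqrt{m(x)\wh m(y)} .
\]
Two families of kernels indexed by $(\rho,\sigma)\in\R^2$ are \emph{equivalent} if, for all $\rho,\sigma$ and almost all $x,y>0$, they differ by a factor $\omega(\rho,\sigma,x)\omega'(\rho,\sigma,y)$ with unimodular Borel functions $\omega,\omega'$. By \eqref{eq:W}, $Q$ is equivalent to $\psi\,|WW^\vee|^{1/2}$.

\begin{lemma}\label{lem:reduce}
Replacing $\lambda$ or $u$ by a reduction turns $Q^{\lambda,u}$ into an equivalent family. If $\lambda,u$ are nondegenerate, then $Q^{\lambda,u}$ is continuous in $(\rho,\sigma,x,y)\in\R^4$.
\end{lemma}

\begin{proof}
For $\epsilon\in\{1,-1\}$, the difference equation of $G$ gives
\[
\frac{G(z+d_{k,\epsilon l})}{G(z+d_{-k,\epsilon l})}
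=\prod_{j=1}^{k}2\cosh\Bigl(\frac\pi{w_2}\bigl(z+i(j-\tfrac{k+1}2)w_1\bigr)+\frac{i\pi\epsilon l}2\Bigr).
\]
Changing $\epsilon$ multiplies each factor by $(-1)^l$. Therefore
\begin{equation}\label{eq:reduce}
G(z\pm d_{k,l})=(-1)^{kl}G(z\pm d_{k,-l}).
\end{equation}
The exchange $(\lambda,u)\leftrightarrow(\rho,\sigma)$ preserves $\Phi$, $m$ and $\wh m$. So $Q^{\lambda,u}$ is also equivalent to $\psi\,|WW^\vee|^{1/2}$ formed with the exchanged parameters. In that expression $\lambda$ and $u$ occur only through products $G(\,\cdot\pm\lambda)$ and $G(\,\cdot\pm u)$. By \eqref{eq:reduce}, a reduction changes it at most by a sign. The last assertion follows from \eqref{eq:noreal}.
\end{proof}

\section{The Ruijsenaars transform}\label{sec:one}

In this section we add residue terms to the inner product of $L^2(m)$ and prove the corresponding Plancherel theorem.

\subsection{Kashaev's transform}
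Let $p=(p_0,p_1,p_2,p_3)$ satisfy $\sum p_k=2iw$ and $\im p_k>0$. Put
\[
g_p(x)=\prod_{k=1}^3S(p_k\pm x),\qquad
\phi_p(z)=\frac{S(p_0-z)}{\sqrt{w_1w_2}}\prod_{k=1}^3S(p_k+z)\prod_{1\le k<l\le3}S(p_k+p_l).
\]
Then $g_p(x)=O(e^{-\alpha(w+\im p_0)x})$ and $\phi_p(z)=O(e^{\alpha(\im z-w)|\re z|})$. For $0<\im z=\delta<\min_k\im p_k$, the beta integrals \eqref{eq:AW} and \eqref{eq:Saal} give
\begin{equation}\label{eq:pair}
\int_0^\infty g_p(x)S(z\pm x)\mu(x)\dd x=\phi_p(z),\qquad
\int_{\R+i\delta}\phi_p(-z)S(z\pm x)\dd z=g_p(x).
\end{equation}
Part (ii) of the next lemma is due to Kashaev \cite{Ka}; see also \cite{TF}. We give a proof that covers both types of periods.

\begin{lemma}\label{lem:K}
\begin{enumerate}
\item[(i)] If $e^{-2\alpha wx}h\in L^1(0,\infty)$ and $\int_0^\infty hg_p\dd x=0$ for all $p$, then $h=0$.
\item[(ii)] The assignment $g_p\mapsto\phi_p$ extends to a unitary map $\mathcal K:L^2(\mu)\to L^2(\R)$.
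\end{enumerate}
\end{lemma}

\begin{proof}
Take $(p_1,p_2,p_3)=(t+i\epsilon,-t+i\epsilon,iw/2)$ with $t>0$. The function $((x-t)^2+\epsilon^2)g_p(x)$ is continuous and nonzero near $(x,\epsilon)=(t,0)$. Away from $x=t$ we have $g_p=O(e^{-2\alpha wx})$, uniformly for small $\epsilon$. So at each Lebesgue point $t$, the quantity $\epsilon\int hg_p\dd x$ tends to a nonzero multiple of $h(t)$ as $\epsilon\downarrow0$. This proves (i), and shows that the $g_p$ are total in $L^2(\mu)$.

For $(p_1,p_2,p_3)=(-t+i\epsilon,iw-i\epsilon,iw-i\epsilon)$ with $t\in\R$, the function $\phi_p(z)$ is a nonzero multiple of $S(i\epsilon\pm(z-t))G(z-i\epsilon)^2$. The same argument shows that the $\phi_p$ are total in $L^2(\R)$.

On the real line, $\overline{\phi_q(z)}=\phi_{-\bar q}(-z)$ and $\overline{g_q}=g_{-\bar q}$. Shift the integral $\int\phi_p(z)\phi_{-\bar q}(-z)\dd z$ to $\R+i\delta$ and apply both formulas \eqref{eq:pair}. The result is $\int_0^\infty g_p\overline{g_q}\mu\dd x$. Fubini's theorem applies because $|S(z\pm x)|\lesssim e^{\alpha(\delta-w)x}$ on this line.
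\end{proof}

\subsection{Residue terms}
Let $\cA=\{\pm\rho\pm\lambda,\ \pm\sigma\pm u\}$. The poles of $m$ lie in the downward sequences $\cA-Z$ and the upward sequences $\cA+Z$. Let $D$ be the finite set of points of $\cA-Z$ with positive imaginary part.

Call $\theta\in\C^4$ \emph{regular} if $\cA-Z$ meets neither $\R$ nor $\cA+Z$, and the same holds for $\wh\cA$. For regular $\theta$ put
\begin{equation}\label{eq:I}
I(F)=\int_0^\infty F(x)m(x)\dd x-2\pi i\sum_{\xi\in D}\Res_{x=\xi}F(x)m(x).
\end{equation}
In this case
\begin{equation}\label{eq:twoxi}
\mu(\xi)\ne0\quad\text{and}\quad S(2\xi)\ne0\qquad(\xi\in D).
\end{equation}
Indeed, otherwise $2\xi\in\Omega$, and then $\xi=-\xi+2\xi\in\cA+Z$.

For Section~\ref{sec:bound} we need certain irregular parameters as well. Call a sequence $(c_0,\dots,c_{N+2})\in\Lambda^{N+3}$ \emph{admissible} if at least one of the following holds:
\begin{enumerate}
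\item[(a)] some $c_j$ is real and nonzero;
\item[(b)] $\sum_j(w-|\im c_j|)>2w$;
\item[(c)] no sum $\pm c_0\pm\dots\pm c_{N+2}$ lies in $(N+1)iw+L$.
\end{enumerate}
The case $N=1$ defines admissibility of $\theta$.

For $a,b\in\Lambda$, let $D(a,b)$ be the set of points of $\{\pm a\pm b\}-Z$ with positive imaginary part. If it is nonempty, we can change signs so that $a,b\in i(0,w)$. Its points are then $\xi=a+b-iw-ikw_1\in i(0,w)$ with $k\ge0$, and only $k=0$ occurs in the conjugate case. With these signs define
\begin{multline*}
r(a,b;\xi)=\frac{G(iw-2\xi)}{\sqrt{w_1w_2}\,E(-a-b\pm\xi)^2E(\pm(a-b)\pm\xi)}\\
\times\prod_{j=1}^k\Bigl(4\sin\frac{\pi jw_1}{w_2}\,\sin\frac{\pi(2|\xi|+jw_1)}{w_2}\Bigr)^{-1}.
\end{multline*}

\begin{lemma}\label{lem:masses}
\begin{enumerate}
\item[(i)] We have $0<r(a,b;\xi)<\infty$. If $a+b+\xi\notin Z$, then $\mu(x)C(a,b,x)$ has a simple pole at $\xi$ with residue $r(a,b;\xi)/(-2\pi i)$.
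\item[(ii)] Let $\theta$ be admissible, and let $\xi\in\{\pm\rho\pm\lambda\}-Z$ with $\im\xi\ge0$. Then $C(u,\sigma,\xi)$ is finite, real and nonzero. It is positive under \textup{(a)} or \textup{(b)}. The same holds for every permutation of the four parameters.
\end{enumerate}
\end{lemma}

\begin{proof}
In the formula for $r$, the arguments of $E$ lie in $i(-\infty,w)$ and the argument of $G$ lies in $i(-w,w)$. For $k\ge1$ we have $2|\xi|+kw_1<2w-kw_1\le w_2$. So all factors are positive. To find the residue, write $E(a+b\pm x)=G(a+b\pm x)E(-a-b\pm x)$, and use $G'(iw)=2\pi i/\sqrt{w_1w_2}$ together with
\[
G(z+iw+ikw_1)=G(z+iw)\prod_{j=1}^k2i\sinh\frac{\pi(z+ijw_1)}{w_2}
\]
at $z=0$ and $z=2\xi$.

In (ii), $\rho$ and $\lambda$ must be imaginary, and $\xi\in i[0,w)$. Under (a) we may assume $u\in\R\setminus\{0\}$. Then $C(u,\sigma,\xi)=|E(u\pm\sigma\pm\xi)|^{-2}$. Each argument either has imaginary part below $w$, or lies off the imaginary axis and has imaginary part below $2w$. So it is not in $Z$. If (a) fails, all eight numbers $\pm u\pm\sigma\pm\xi$ are imaginary. They lie in $i(-w,w)$ under (b), and outside $iw+L$ under (c).
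\end{proof}

For admissible $\theta$ the set $D$ is thus the disjoint union of $D(\rho,\lambda)$ and $D(u,\sigma)$, and we put
\begin{multline}\label{eq:Iadm}
I(F)=\int_0^\infty Fm\dd x+\sum_{\xi\in D(\rho,\lambda)}r(\rho,\lambda;\xi)C(u,\sigma,\xi)F(\xi)\\
+\sum_{\xi\in D(u,\sigma)}r(u,\sigma;\xi)C(\rho,\lambda,\xi)F(\xi).
\end{multline}
This agrees with \eqref{eq:I} if $\theta$ is also regular. In either case define
\[
(\cR f)(y)=I\bigl(f\,\Phi(\,\cdot\,,y)\bigr).
\]

\subsection{The transform of a gamma product}
For $0<\im s<A$ put
\[
f_s(x)=e_-(x)S(s\pm x),\qquad M(s)=G(s-\lambda\pm\rho)G(s-u\pm\sigma).
\]
Then
\begin{equation}\label{eq:fs}
|f_s(x)|\,|m(x)|^{1/2}\asymp e^{-\alpha(A-\im s)x}\quad(x\to\infty),\qquad M(s)\wh M(\kappa-s)=1 .
\end{equation}

\begin{proposition}\label{prop:explicit}
Let $\theta$ be regular or admissible. If $0<\im s<A-|\im y|$ and $s\notin D$, then
\begin{equation}\label{eq:explicit}
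(\cR f_s)(y)=M(s)\,\wh f_{\kappa-s}(y).
\end{equation}
\end{proposition}

\begin{proof}
First let $\rho,\sigma,y$ be real and $\im\lambda=\im u=\im s=w/4$. Then $D$ is empty. Since $\Phi$ is even in $\lambda$,
\begin{multline*}
(\cR f_s)(y)=E(u\pm\rho\pm y)E(-\lambda\pm\sigma\pm y)\\
\times\int_0^\infty S(s\pm x)G(-u\pm\sigma\pm x)\psi^{-\lambda,u}_{\rho,\sigma}(x,y)\mu(x)\dd x .
\end{multline*}
Insert \eqref{eq:psi} with the contour $\im z=w/8$. The double integrand is $O(e^{-\alpha w(x/8+|z|)})$, so we may integrate over $x$ first. Formula \eqref{eq:AW}, with parameters $z+u-\lambda$, $s$, $iw-u+\sigma$, $iw-u-\sigma$, turns the double integral into
\[
\frac{G(s-u\pm\sigma)}{\sqrt{w_1w_2}\,S(2u)}
\int S(z\pm y)S(z+u-\lambda+s)S(iw-u\pm\rho-z)S(\kappa-s-z)\dd z .
\]
By \eqref{eq:Saal} this equals $M(s)G(-u\pm\rho\pm y)S(\kappa-s\pm y)$, which proves \eqref{eq:explicit} in this case.

Next consider the convex domain $0<\im s<A-|\im y|$ in $\C^6$. Remove the locally finite family of complex hyperplanes on which $\cA-Z$ meets $\cA+Z$ or $s+\Omega$. On the remaining connected set, take half the integral of $f_s\Phi m$ over a contour with real tails that passes above $\cA-Z$ and $-s-\Omega$ and below their negatives. By Lemma~\ref{lem:growth}(i) and \eqref{eq:fs}, this is a holomorphic function of $(\theta,s,y)$. It equals the right-hand side of \eqref{eq:explicit} on a translate of $\R^6$, hence everywhere. For regular $\theta$ it equals $(\cR f_s)(y)$, by the residue theorem and evenness in $x$.

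Finally let $\theta$ be admissible. Then $(1-\epsilon)\theta$ is regular for all small $\epsilon>0$. By Lemma~\ref{lem:masses}, its residue terms converge to the sums in \eqref{eq:Iadm} as $\epsilon\downarrow0$. The only possible real zero of $e_-e_+$ is $x=0$. By Lemma~\ref{lem:masses}(ii), it comes from at most one $a\in\cA$, which is an imaginary simple zero of $E$. Near the origin $|E((1-\epsilon)a\pm x)|\asymp x^2+\epsilon^2$ and $\mu(x)=O(x^2)$. So the weights are locally bounded, uniformly in $\epsilon$, and dominated convergence applies.
\end{proof}

\subsection{The Plancherel theorem}
Let $\theta\in\X^4$ be regular or admissible. For $\xi\in D$, let $n_\xi$ be the order of the pole of $m$ in the regular case, and $n_\xi=1$ in the admissible case. Let $J_\xi$ be the space of holomorphic germs at $\xi$ modulo $(x-\xi)^{n_\xi}$, and put
\[
\Pi=L^2(m)\oplus J,\qquad J=\bigoplus_{\xi\in D}J_\xi .
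\]
We write $f=(f_{\rm c},f_{\rm d})$ and use any Hilbert norm $|\cdot|$ on $J$. A meromorphic function without poles in $D$ is identified with its restriction to $(0,\infty)$ together with its germs.

The set $D$ is stable under $\xi\mapsto-\bar\xi$. Put $f^*=\bar f$ on $(0,\infty)$ and $f^*(x)=\overline{f(-\bar x)}$ on germs. Then
\[
[f,g]=I(fg^*)
\]
is a bounded nondegenerate Hermitian form on $\Pi$, which pairs $J_\xi$ with $J_{-\bar\xi}$. By Proposition~\ref{prop:sym},
\begin{equation}\label{eq:adjoint}
[\cR f,g]=[f,\wh\cR g]
\end{equation}
whenever the integrations and residues may be interchanged.

\begin{theorem}\label{thm:one}
Let $\theta\in\X^4$ be regular or admissible, with $\rho,\sigma\in\Lambda$. Then $\cR$, defined on those $f\in\Pi$ for which $f_{\rm c}$ has bounded support, extends to a bounded bijection $\Pi\to\wh\Pi$. Its inverse is $\wh\cR$, and $[\cR f,\cR g]=[f,g]$.
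\end{theorem}

\begin{proof}
By evenness we may assume $\im\lambda,\im u\ge0$.

Suppose first that $A=0$, so that $\lambda,u\in\R$. Then $D=\wh D=\emptyset$ and $|W|=|W^\vee|=\mu$. The denominator in \eqref{eq:psi} is unimodular on $\R$, and its zeros lie above $\R$. By Lemma~\ref{lem:K}(ii), the formula
\[
\int_0^\infty(Ug)g'\mu\dd y=\int_\R\frac{\mathcal Kg(z+\kappa)\,\mathcal Kg'(z)}{G(z+u\pm\rho)G(z+\lambda\pm\sigma)}\dd z
\]
defines a unitary operator $U$ on $L^2(\mu)$. For $g=g_p$ and $g'=g_q$, shift the line slightly upwards. By \eqref{eq:pair} and \eqref{eq:integrand}, the right-hand side equals $\iint g_p(x)\psi(x,y)g_q(y)\mu(x)\mu(y)\dd x\dd y$. Lemma~\ref{lem:K}(i) gives $Ug_p=\int g_p\psi\mu\dd x$. Pair this with a function $g'$ of bounded support and apply Lemma~\ref{lem:K}(i) again. It follows that the transpose of $U$ maps $g'$ to $\int\psi g'\mu\dd y$. By \eqref{eq:W}, $\wh\cR$ is unitary, and hence so is its adjoint $\cR$.

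From now on let $A>0$. Since $\rho,\sigma\in\Lambda$, every $\xi\in D$ satisfies
\begin{equation}\label{eq:facts}
\im\xi<A,\qquad S(2\xi)\ne0,\qquad e_-(\xi)\ne0 .
\end{equation}
The first assertion is immediate. The second follows from \eqref{eq:twoxi} or from $|\xi|<w$. For the third, the zeros of $e_-$ in the upper half-plane form the set $\{\lambda\pm\rho,u\pm\sigma\}+Z$, which misses $D$ if $\theta$ is regular. If $\theta$ is admissible and, say, $\xi\in D(\rho,\lambda)$, use Lemma~\ref{lem:masses}(ii) and $\im\xi<\im\lambda<\im(\lambda\pm\rho)+w$.

Let $\Sigma$ be the strip $0<\im s<A$ with the finite set $D\cup(\kappa-\wh D)$ removed. For $s\in\Sigma$ we have $f_s\in\Pi$, $\wh f_{\kappa-s}\in\wh\Pi$ and $M(s)\notin\{0,\infty\}$.

\emph{Step 1: uniqueness.} Call $h=(h_{\rm c},h_{\rm d})$ \emph{tempered} if $e^{-\epsilon x}h_{\rm c}\in L^2(m)$ for every $\epsilon>0$. We claim that a tempered $h$ vanishes if $I(hf_s)=0$ on a nonempty open subset of $\Sigma$.

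The integral part of $I(hf_s)$ is holomorphic in the whole strip $0<\im s<A$. The term at $\xi$ is meromorphic in $s$, with poles in $\{\pm\xi\}-\Omega$. By \eqref{eq:facts}, it has a pole at $s=\xi$ unless the component of $h$ in $J_\xi$ vanishes. If $h_{\rm d}\ne0$, choose such a $\xi$ with maximal imaginary part. No other term is singular there, which contradicts $I(hf_s)\equiv0$. Thus $h_{\rm d}=0$, and
\[
\int_0^\infty h_{\rm c}(x)e_-(x)m(x)S(s\pm x)\dd x=0\qquad(0<\im s<A).
\]
Integrate against $\phi_p(-s)$ over $\R+i\delta$ with small $\delta$. By \eqref{eq:pair}, $\int h_{\rm c}e_-mg_p\dd x=0$ for all $p$. Lemma~\ref{lem:K}(i) gives $h_{\rm c}=0$.

In particular the $f_s$ span a dense subspace of $\Pi$. The same statements hold for $\wh\Pi$.

\emph{Step 2: preservation of the form.} Let $\im s,\im t>0$ be small. By Lemma~\ref{lem:growth}, \eqref{eq:fs} and \eqref{eq:facts}, identity \eqref{eq:adjoint} applies to $f_s$ and $\wh f_t$. With Proposition~\ref{prop:explicit} it reads
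\[
[M(s)\wh f_{\kappa-s},\wh f_t]=[f_s,\wh M(t)f_{\kappa-t}].
\]
Both sides are holomorphic in $s$ and antiholomorphic in $t$, so this holds for all $s,\kappa-t\in\Sigma$. Replacing $t$ by $\kappa-t$ and using \eqref{eq:fs}, we get
\[
[M(s)\wh f_{\kappa-s},M(t)\wh f_{\kappa-t}]=[f_s,f_t]\qquad(s,t\in\Sigma).
\]
By Step 1, $Uf_s=M(s)\wh f_{\kappa-s}$ therefore defines a linear bijection between dense subspaces, and it preserves the forms.

\emph{Step 3: boundedness.} This is the usual argument for Pontryagin spaces. There are $c>0$ and $v_1,\dots,v_n\in\wh J$ such that, on $\wh\Pi$,
\[
\|g\|^2\le[g,g]+c|g_{\rm d}|^2,\qquad |[g,g']|\le c\|g\|\|g'\|,\qquad |g_{\rm d}|\le\sum_k|[g,v_k]| .
\]
Choose $h_k$ with $\|Uh_k-v_k\|<\epsilon$. Then $|(Uf)_{\rm d}|\le\sum_k|[f,h_k]|+nc\epsilon\|Uf\|$, whence
\[
\|Uf\|^2\le c_\epsilon\|f\|^2+2n^2c^3\epsilon^2\|Uf\|^2 .
\]
For small $\epsilon$ this shows that $U$ is bounded. The same holds for $U^{-1}$, so $U$ extends to a form-preserving bounded bijection $\Pi\to\wh\Pi$.

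\emph{Step 4: identification of $U$.} Suppose that $f_{\rm c}$ has bounded support and that $\cR f$ is tempered. For small $\im t>0$,
\[
[\cR f,\wh f_t]=[f,\wh\cR\wh f_t]=[f,U^{-1}\wh f_t]=[Uf,\wh f_t].
\]
Step 1 gives $\cR f=Uf$. By Lemma~\ref{lem:growth}(i) for $\wh\theta$, this applies whenever $f_{\rm d}=0$. Since $U$ is bounded, it follows that $\partial_y^k\Phi(\,\cdot\,,\eta)\in L^2(m)$ for $\eta\in\wh D$ and $k<\wh n_\eta$. By symmetry, $\partial_x^k\Phi(\xi,\cdot\,)\in L^2(\wh m)$ for $\xi\in D$ and $k<n_\xi$. So $\cR f$ is tempered also when $f_{\rm d}\ne0$. Hence $\cR=U$, and likewise $\wh\cR=U^{-1}$.
\end{proof}

\begin{corollary}\label{cor:defect}
Let $\rho,\sigma\in\R$ and $\lambda,u\in\X$, and let $T$ be the operator on $L^2(0,\infty)$ with kernel $Q^{\lambda,u}_{\rho,\sigma}$.
\begin{enumerate}
\item[(i)] If $\lambda,u\in\Lambda$, then $T$ is unitary.
\item[(ii)] If $\theta$ is regular, then $T$ is bounded and $T^*T-1$ has finite rank.
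\item[(iii)] If $\theta$ is regular and $(\lambda,u)\notin\Lambda^2$, then $\|T\|>1$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), $\theta$ is regular and $D=\wh D=\emptyset$. In general, identify $T$ with the map $f\mapsto(\cR f)_{\rm c}$ on $L^2(m)$. Then
\[
\|Tf\|^2=\|f\|^2-[(\cR f)_{\rm d},(\cR f)_{\rm d}],
\]
which gives (ii).

The map $f\mapsto(\cR f)_{\rm d}$ from $L^2(m)$ to $\wh J$ is onto. Indeed, if $v\in\wh J$ is orthogonal to its range, then the entire function $\wh\cR v$ vanishes on $(0,\infty)$. It therefore vanishes identically, and $v=0$.

For (iii) it remains to find a negative vector in $\wh J$. As the form is nondegenerate, a nonzero isotropic vector suffices. Regularity excludes $|\im u|=w$ and $|\im\lambda|=w$. Suppose that $\im u>w$; the other cases are symmetric. By \eqref{eq:twoxi}, $\eta=u+\rho-iw\in\wh D$ is a pole of $\wh m$. If $\rho\ne0$, then $\eta\ne-\bar\eta$ and $\wh J_\eta$ is isotropic. If $\rho=0$, the pole has order $n\ge2$, and $(y-\eta)^{n-1}$ is isotropic.
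\end{proof}

\section{The multivariate overlap transform}\label{sec:range}

We recall the definition from \cite[\S6]{GL}. Put
\[
V^\lambda_\rho(x)=\frac{\mu(x)}{G(\lambda\pm\rho\pm x)},\qquad
K^{\lambda,u}_{\rho,\sigma}(x,y)=\frac{\psi^{\lambda,u}_{\rho,\sigma}(x,y)}{G(u+\sigma\pm x)G(-u+\rho\pm y)} .
\]
With $x_0=\rho$ and $y_{N+1}=\sigma$, let $\bs V(\bs x)=\prod_jV^{\lambda_j}_{x_{j-1}}(x_j)$ and $\bs V^\vee(\bs y)=\prod_jV^{-\lambda_j}_{y_{j+1}}(y_j)$. The transform is
\[
(\mathscr Ff)(\bs y)=\int_{(0,\infty)^N}f(\bs x)\prod_{j=1}^NK^{\lambda_j,u_j}_{x_{j-1},y_{j+1}}(x_j,y_j)\,\bs V(\bs x)\dd\bs x .
\]
We define it on those $f$ for which $f|\bs V|^{1/2}$ is bounded with bounded support, and we use the norms of $L^2(|\bs V|)$ and $L^2(|\bs V^\vee|)$ on $(0,\infty)^N$. For imaginary $\lambda_j$ of any size the weights are positive almost everywhere, so the absolute values matter only for real $\lambda_j$.

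The necessity statement uses two conditions on the boundary values:
\begin{enumerate}
\item[(G1)] in the conjugate case, neither $2\rho$ nor $2\sigma$ is an odd multiple of $\tau$;
\item[(G2)] if $N=1$, none of the numbers $\rho\pm\sigma\pm\re\lambda_1\pm\re u_1$ lies in $\tau\Z$.
\end{enumerate}
Both are vacuous in the positive case with $N\ge2$.

\begin{theorem}[Unitarity range]\label{thm:range}
Let $\rho,\sigma\in\R$ and $\lambda_j,u_j\in\R\cup i\R$ for $1\le j\le N$.
\begin{enumerate}
\item[(i)] If all $\lambda_j,u_j$ lie in $\Lambda^\sharp$, then $\mathscr F$ extends to a unitary map $L^2(|\bs V|)\to L^2(|\bs V^\vee|)$.
\item[(ii)] If one of them lies outside $\Lambda^\sharp$ and \textup{(G1)}, \textup{(G2)} hold, then $\|\mathscr Ff\|>\|f\|$ for some $f$, where the left-hand side may be infinite.
\end{enumerate}
In particular, $\mathscr F$ is unitary for all real $\rho,\sigma$ if and only if all $\lambda_j,u_j$ lie in $\Lambda^\sharp$.
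\end{theorem}

\begin{proof}
For $u\in\X$ and real $\sigma,x$ we have $|G(u+\sigma\pm x)|=|G(u-\sigma\pm x)|$. By \eqref{eq:W}, the family $K^{\lambda,u}_{\rho,\sigma}(x,y)|V^\lambda_\rho(x)V^{-\lambda}_\sigma(y)|^{1/2}$ is therefore equivalent to $Q^{\lambda,u}$. After absorbing the weights, $\mathscr F$ becomes an operator $\bs T$ for Lebesgue measure, with kernel
\begin{equation}\label{eq:flat}
\prod_{j=1}^N(Q_j)_{x_{j-1},y_{j+1}}(x_j,y_j),\qquad Q_j\text{ equivalent to }Q^{\lambda_j,u_j}.
\end{equation}
We prove both assertions for every kernel of this form. By Lemma~\ref{lem:reduce}, these kernels are locally bounded, and we may replace any parameter by a reduction. This does not affect (G1) or (G2).

Let $T_j$ be the integral operator with kernel $(Q_j)_{x_{j-1},y_{j+1}}$, acting in the $j$th of the variables $(x_1,\dots,x_j,y_{j+1},\dots,y_N)$. If $f$ is bounded with bounded support, then $T_{j+1}\cdots T_Nf$ is locally bounded and has bounded support in $x_1,\dots,x_j$. So $\bs Tf=T_1\cdots T_Nf$ by Fubini's theorem.

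For (i), reduce all parameters into $\Lambda$. By Corollary~\ref{cor:defect}(i), each $T_j$ is a direct integral of unitary operators. Hence $\bs T$ is unitary.

For (ii), reduce until all parameters are nondegenerate. We assume $\|\bs T\|\le1$ and show, by induction on $N$, that all of them lie in $\Lambda$.

Let $N=1$. By Corollary~\ref{cor:defect}(iii), it suffices to check that $\theta$ is regular. There are no real poles, by \eqref{eq:noreal}. We must show that no sum of two elements of $\cA$, or of $\wh\cA$, lies in $Z+Z=\{2d_{k,l}:k,l\ge1\}$. Note that $\re 2d_{k,l}=(l-k)\tau$. The sums $0,\pm2\rho,\pm2\sigma$ are real. The sums $\pm2\lambda,\pm2u$ are excluded by nondegeneracy, and the sums $\pm\rho\pm\sigma\pm\lambda\pm u$ by (G2). The remaining sums are $2(v+b)$ with $v\in\{\pm\lambda,\pm u\}$ and $b\in\{\pm\rho,\pm\sigma\}$. If $v+b=d_{k,l}$, then $v=i\im d_{k,l}$. This number is degenerate, unless we are in the conjugate case with $l-k$ odd. That possibility is excluded by (G1).

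Now let $N\ge2$. Let $f$ be bounded with bounded support, and put $F=T_2\cdots T_Nf$. For real $t$,
\[
\bs T(e^{itx_1}f)=T_1(e^{itx_1}F).
\]
By the preceding paragraph, $(\rho,\lambda_1,u_1,y_2)$ is regular for almost all $y_2$. For fixed $y_2,\dots,y_N$, the functions $e^{itx_1}F$ tend weakly to zero in $L^2(\dd x_1)$ as $t\to\infty$. By Corollary~\ref{cor:defect}(ii), the norm of $T_1(e^{itx_1}F)$ in $L^2(\dd y_1)$ tends to the norm of $F$ in $L^2(\dd x_1)$. Fatou's lemma in $y_2,\dots,y_N$ now gives
\[
\|F\|\le\liminf_{t\to\infty}\|\bs T(e^{itx_1}f)\|\le\|f\| .
\]
Apply this to $f=g(x_1)f'(x_2,\dots,x_N)$, with $g$ arbitrary and $f'$ in a countable set that is dense in $L^2((0,R)^{N-1})$ for each integer $R$. It follows that, for almost every $x_1$, the kernel \eqref{eq:flat} without its first factor defines a contraction. Choose such an $x_1$ for which the boundary values $(x_1,\sigma)$ satisfy (G1) and (G2). By induction, $\lambda_j,u_j\in\Lambda$ for $j\ge2$.

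The transposed kernel also defines a contraction. Since $Q^{\lambda,u}_{\rho,\sigma}(x,y)=Q^{\lambda,u}_{\sigma,\rho}(y,x)$, it has the form \eqref{eq:flat} with the chain reversed. The same argument gives $\lambda_j,u_j\in\Lambda$ for $j\le N-1$, and the induction is complete.
\end{proof}

For positive periods and imaginary parameters, Theorem~\ref{thm:range} leaves only the case $N=1$, $\rho=\pm\sigma$. Here one more kind of reduction is available.

\begin{proposition}\label{prop:diagonal}
In the positive case, let $N=1$, $\rho=\pm\sigma\in\R$ and $\lambda,u\in i\R$. Allowing sign changes of $\lambda$ and $u$, apply reductions of $\lambda$, reductions of $u$, and the moves
\[
(v+d_{k,l},\,v-d_{k,l})\longmapsto(v+d_{k,-l},\,v-d_{k,-l})\qquad(k,l\ge1)
\]
to $(\lambda,u)$, in any order, until none is possible. If the final pair lies in $\Lambda^2$, then $\mathscr F$ is unitary. Otherwise $\|\mathscr F\|>1$.
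\end{proposition}

\begin{proof}
For $\rho=\pm\sigma$ and $(\lambda,u)=(v+d,v-d)$, the number $d$ enters \eqref{eq:psi} and \eqref{eq:W} only through products $G(\,\cdot\pm d)$. By \eqref{eq:reduce}, the new move changes $Q$ only by unimodular functions of $x$ and of $y$. Every move lowers $|\lambda|^2+|u|^2$ by at least $w_1w_2$, so the process stops. At the end $\lambda$, $u$ and $(\lambda\pm u)/2$ are nondegenerate. The list of sums in the last proof shows that $\theta$ is then regular, and Corollary~\ref{cor:defect} applies.
\end{proof}

For example, if $w_1=w_2$ and $\rho=\sigma$, then $(\lambda,u)=(iw+v,iw-v)$ gives a unitary transform for every $v\in i(-w,w)$. So (G2) cannot be omitted.

\section{Discrete spectrum of the multivariate functions}\label{sec:bound}

In this section $u_1=\dots=u_N=u$, and the boundary values may be imaginary. We use the kernel
\[
\bs\Phi(\bs x,\bs y)=\prod_{j=1}^N\Phi^{\lambda_j,u}_{x_{j-1},y_{j+1}}(x_j,y_j)\prod_{j=1}^{N-1}C(x_j,u,y_{j+1}).
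\]
Each factor $C(x_j,u,y_{j+1})$ cancels the $E$-factors that contain both $x_j$ and $y_{j+1}$. So $\bs\Phi$ is the joint eigenfunction $\bs\psi$ multiplied by a function of $\bs x$ and a function of $\bs y$. The kernel of $\mathscr F$, by contrast, contains the additional mixed factors $G(x_j+y_{j+1}\pm u)^{-1}$.

\subsection{Finite orthogonality relations}
Two consecutive discrete variables lead to a finite transform of Racah type. Let $\rho,\lambda,u\in i(0,w)$ and $n\in\Z_{\ge0}$, and assume that
\begin{equation}\label{eq:sigman}
\sigma=\rho+\lambda+u-2iw-inw_1\in i(0,w).
\end{equation}
For $0\le k\le n$ put
\begin{alignat*}{2}
\xi_k&=\rho+\lambda-iw-ikw_1,&\qquad \nu_k&=r(\rho,\lambda;\xi_k)\,r(\xi_k,u;\sigma),\\
\eta_k&=\rho+u-iw-ikw_1,&\qquad \wh\nu_k&=r(\rho,u;\eta_k)\,r(\eta_k,\lambda;\sigma).
\end{alignat*}

\begin{lemma}\label{lem:racah}
The quantities
\[
\Phi^\circ_{kl}=\frac{i}{2\pi\mu(\sigma)}\,(\partial_\sigma\Phi^{\lambda,u}_{\rho,\sigma})(\xi_k,\eta_l)
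\]
have removable singularities at the zeros of $\mu(\sigma)$ in the region \eqref{eq:sigman}. The matrix $\bigl(\sqrt{\nu_k\wh\nu_l}\,\Phi^\circ_{kl}\bigr)_{k,l=0}^n$ is real orthogonal.
\end{lemma}

\begin{proof}
Assume first that no nontrivial integer combination of $\rho,\lambda,u$ lies in $\frac12L$. Replace $\sigma$ by $\sigma+i\epsilon$, and let $\epsilon\to0$ through real values for which (c) holds. By Lemma~\ref{lem:masses}(i), the mass of $\xi_k$ in \eqref{eq:Iadm} is asymptotic to $\nu_k/(2\pi\epsilon\mu(\sigma))$ for $k\le n$.

The weight $m$ stays locally bounded, and all other masses stay bounded. Indeed, by our assumption the only arguments of $E$ that can approach $Z$ are $\pm(\xi+u-\sigma)$ with $\xi\in D(\rho,\lambda)$. These lie in $Z$ only for the plus sign and $\xi=\xi_k$ with $k\le n$.

Multiply \eqref{eq:explicit} by $\epsilon$ and let $\epsilon\to0$. For real $y$ and generic $s$ with $0<\im s<A$, we get $\sum_k\nu_kf_s(\xi_k)\Phi(\xi_k,y)=0$. The functions $s\mapsto f_s(\xi_k)$ are linearly independent, as their highest poles are at the distinct points $\xi_k$. Hence $\Phi(\xi_k,\cdot\,)\equiv0$ at $\epsilon=0$. By symmetry $\Phi(\,\cdot\,,\eta_l)\equiv0$.

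Now let $\epsilon\to0$ in \eqref{eq:explicit} itself, with $y=\eta_l$ and small $\im s$. Only the unbounded masses contribute. Together with the dual formula, this gives
\[
\sum_k\nu_k\Phi^\circ_{kl}f_s(\xi_k)=M(s)\wh f_{\kappa-s}(\eta_l),\qquad
\sum_l\wh\nu_l\Phi^\circ_{kl}\wh f_t(\eta_l)=\wh M(t)f_{\kappa-t}(\xi_k).
\]
These are meromorphic identities in $s$ and $t$. Take $t=\kappa-s$ and use \eqref{eq:fs}. Since the vectors $(f_s(\xi_k))_k$ span $\C^{n+1}$, the matrix in the statement is inverse to its transpose. It is real because $\Phi$ is real on $(i\R)^6$.

Thus $|\Phi^\circ_{kl}|\le(\nu_k\wh\nu_l)^{-1/2}$ on a dense set of parameters, and the weights are continuous and positive. Use $\sigma,\lambda,u$ as coordinates. The entire numerator of $\Phi^\circ_{kl}$ must then vanish at each zero of $\mu(\sigma)$ to at least the same order. The general case follows by continuity.
\end{proof}

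\subsection{The multivariate Plancherel formula}
Let $\bs c=(c_0,\dots,c_{N+2})$ be admissible, and put $t_0=c_0$ and $t_{N+1}=c_{N+2}$. For $0\le p<q\le N+1$, let $X_{p,q}(\bs c)$ be the set of $(t_1,\dots,t_N)$ with
\[
t_j\in D(t_{j-1},c_j)\ \ (j\le p),\qquad t_j>0\ \ (p<j<q),\qquad t_j\in D(t_{j+1},c_{j+1})\ \ (j\ge q).
\]
On the disjoint union $X(\bs c)$ of these sets, define the measure $\bs m_{\bs c}$ whose restriction to $X_{p,q}(\bs c)$ is
\begin{equation}\label{eq:measure}
\prod_{j=1}^pr(t_{j-1},c_j;t_j)\prod_{j=p+1}^qC(t_{j-1},c_j,t_j)\prod_{j=q}^Nr(t_{j+1},c_{j+1};t_j)\prod_{j=p+1}^{q-1}\mu(t_j)\dd t_j .
\end{equation}
For $q>p+1$ it is positive, since each factor $C$ contains a real variable. The sets $X_{p,p+1}(\bs c)$ are finite.

\begin{theorem}[Plancherel formula]\label{thm:bound}
Let $\bs c=(\rho,\lambda_1,\dots,\lambda_N,u,\sigma)\in\Lambda^{N+3}$ be admissible, and put $\bs c'=(\rho,u,\lambda_1,\dots,\lambda_N,\sigma)$. All atoms of $\bs m_{\bs c}$ and $\bs m_{\bs c'}$ have finite, nonzero real mass. The operator $\bs\cR$ defined in \eqref{eq:product} below is a bounded bijection $L^2(|\bs m_{\bs c}|)\to L^2(|\bs m_{\bs c'}|)$, and
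\[
\int_{X(\bs c')}|\bs\cR f|^2\dd\bs m_{\bs c'}=\int_{X(\bs c)}|f|^2\dd\bs m_{\bs c}.
\]
For bounded $f$ with compact support in $X_{0,N+1}(\bs c)=(0,\infty)^N$,
\[
(\bs\cR f)(\bs y)=\int_{(0,\infty)^N}f(\bs x)\bs\Phi(\bs x,\bs y)\dd\bs m_{\bs c}(\bs x)\qquad(\bs y\in(0,\infty)^N).
\]
If one of the $N+3$ parameters is real and nonzero, or if $\sum_j(w-|\im c_j|)>2w$, then both measures are positive and $\bs\cR$ is unitary.
\end{theorem}

\begin{proof}
Let $\bs c$ be any admissible sequence, fix $1\le j\le N$, and let $\tilde{\bs c}$ be obtained by interchanging $c_j$ and $c_{j+1}$. We construct an operator $\cR_j:L^2(|\bs m_{\bs c}|)\to L^2(|\bs m_{\tilde{\bs c}}|)$ that changes only $t_j$. Fix all other coordinates, together with their types (left discrete, continuous or right discrete), and put
\[
\theta=(t_{j-1},c_j,c_{j+1},t_{j+1}).
\]
There are three kinds of fibers.

\emph{Case 1: $p\le j\le q$.} The fiber is the disjoint union of $(0,\infty)$, $D(t_{j-1},c_j)$ and $D(t_{j+1},c_{j+1})$. The factors of \eqref{eq:measure} that involve $t_j$ form the functional \eqref{eq:Iadm} for $\theta$. The remaining factor is positive and does not involve $c_j,c_{j+1}$. For $\tilde{\bs c}$ we obtain the same base, with the functional for $\wh\theta$.

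The quadruple $\theta$ is admissible. If $t_{j-1}$ or $t_{j+1}$ is a continuous variable, it satisfies (a). Otherwise it arises from $\bs c$ by $N-1$ replacements of a pair $a,b$ by a point $\xi\in D(a,b)$. In such a replacement $a$ and $b$ are imaginary, and
\[
w-|\xi|\ge(w-|a|)+(w-|b|),\qquad \xi\in\{\pm a\pm b\}+iw+L .
\]
So each of (a), (b), (c) passes from $\bs c$ to $\theta$. On this fiber, let $\cR_j$ be the transform of Theorem~\ref{thm:one}. By Lemma~\ref{lem:masses}, it is unitary except possibly on the finitely many fibers with no continuous base variable. On those it is a bounded form-preserving bijection.

\emph{Case 2: $p>j$.} After sign changes, the entries of $\theta$ lie in $i(0,w)$. The fiber is nonempty exactly when $\theta$ satisfies \eqref{eq:sigman} for some $n$, a condition that is symmetric in $c_j,c_{j+1}$. The fiber then consists of the points $\xi_k$ with weights $\nu_k$. The fiber for $\tilde{\bs c}$ consists of the points $\eta_l$ with weights $\wh\nu_l$, and the remaining factors agree. Put
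\[
(\cR_jf)(\eta_l)=\sum_{k=0}^n\nu_k\Phi^\circ_{kl}f(\xi_k).
\]
This map is unitary by Lemma~\ref{lem:racah}.

\emph{Case 3: $q<j$.} Apply Case 2 to the reversed chain.

Together these maps define a bounded bijection $\cR_j$ that preserves the forms. Every atom lies in a fiber of Case 1 for some $j$. So the assertions about the masses follow from Lemma~\ref{lem:masses}.

Now start from the sequence in the theorem and move $u$ successively past $\lambda_N,\dots,\lambda_1$. Define
\begin{equation}\label{eq:product}
\bs\cR=\cR_1\cR_2\cdots\cR_N .
\end{equation}
It remains to identify the kernel. Each $\cR_j$ changes one coordinate only. So if $f$ is supported in $(0,\infty)^N$ and $\bs y\in(0,\infty)^N$, only positive intermediate coordinates contribute. On these, $\cR_j$ is integration against
\[
\Phi^{\lambda_j,u}_{x_{j-1},y_{j+1}}(x_j,y_j)\,C(x_{j-1},\lambda_j,x_j)\,C(x_j,u,y_{j+1})\,\mu(x_j)\dd x_j .
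\]
The product over $j$ is $\bs\Phi\dd\bs m_{\bs c}$.
\end{proof}

\begin{remark}
Negative atoms do occur. Let $N=1$ and $\rho,\lambda,u,\sigma\in i(0,w)$ with $|\rho|+|\lambda|>w$. When $|\rho|+|\lambda|+|u|+|\sigma|$ increases through $2w$, exactly one factor of $C(u,\sigma,\rho+\lambda-iw)$ changes sign. So the constant in (b) cannot be lowered.
\end{remark}

\appendix
\section{The hyperbolic gamma function}

The following properties can be found in \cite[App.~A]{R1}. The function $G$ is the meromorphic continuation of
\[
G(z)=\exp\Bigl(i\int_0^\infty\Bigl(\frac{\sin2yz}{2\sinh w_1y\,\sinh w_2y}-\frac z{w_1w_2y}\Bigr)\frac{\dd y}y\Bigr),\qquad|\im z|<w .
\]
It is symmetric in the periods and satisfies
\begin{gather*}
G(z)G(-z)=1,\qquad\overline{G(z)}=G(-\bar z),\qquad G'(iw)=\frac{2\pi i}{\sqrt{w_1w_2}},\\
\frac{G(z+iw_1/2)}{G(z-iw_1/2)}=2\cosh\frac{\pi z}{w_2}.
\end{gather*}
Hence $S(z)S(2iw-z)=1$ and $w_1w_2\,\mu(x)=4\sinh(2\pi x/w_1)\sinh(2\pi x/w_2)$.

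One has $G(z)=E(z)/E(-z)$, where $E$ is entire, $E(0)=1$ and $\overline{E(z)}=E(-\bar z)$. The zeros of $E$, counted with multiplicity, are $iw+ikw_1+ilw_2$ with $k,l\ge0$. In particular $E>0$ on $i(-\infty,w)$, and the zeros with imaginary part below $2w$ are simple and imaginary. The poles of $S$ form the set $-\Omega$. Uniformly for bounded $\im z$,
\begin{equation}\label{eq:Gasym}
|G(z)|\asymp\exp\bigl(\tfrac\alpha2\,\im z\,|\re z|\bigr)\qquad(|\re z|\to\infty).
\end{equation}

We use two standard hyperbolic beta integrals; see \cite{St,BRS}. Both sides of each are analytic in the periods. The Askey--Wilson integral states that, for $\im p_k>0$ and $\im\sum p_k<2w$,
\begin{equation}\label{eq:AW}
\int_0^\infty\prod_{k=1}^4S(p_k\pm x)\,\mu(x)\dd x=\frac1{\sqrt{w_1w_2}}\,\frac{\prod_{k<l}S(p_k+p_l)}{S(p_1+p_2+p_3+p_4)} .
\end{equation}
The Saalsch\"utz integral states that, for $\im a_k,\im b_k>0$ and $\sum_k(a_k+b_k)=2iw$,
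\begin{equation}\label{eq:Saal}
\int_\R\prod_{k=1}^3S(a_k+z)S(b_k-z)\dd z=\sqrt{w_1w_2}\prod_{k,l=1}^3S(a_k+b_l).
\end{equation}

\end{document}
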